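\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Trs}{\operatorname{Tr}_s}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cT}{\mathscr T}
\newcommand{\cH}{\mathscr H}
\newcommand{\cE}{\mathscr E}
\newcommand{\cD}{\mathscr D}
\newcommand{\cC}{\mathscr C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The gluing formula for torsion forms]{A short proof of the gluing
formula for real analytic torsion forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the gluing formula for the Bismut--Lott torsion form
of a fibration cut along a hypersurface, near which the geometric data are
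products. No fiberwise Morse function and no condition on the cohomology is
needed. We join the fibration to the union of its two pieces by a bounded
perturbation of the flat superconnection, linear in the parameter. The analysis
then reduces to Duhamel's formula and the resolvent identity.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Ray and Singer \cite{RS} defined the analytic torsion of a flat vector bundle
over a compact Riemannian manifold as an analytic counterpart of Reidemeister
torsion. Bismut and Lott \cite{BL} extended their construction to smooth
fibrations, where it gives an even differential form on the base. Igusa
\cite{Ig} characterized higher torsion invariants by two axioms, transfer and
additivity. For the Bismut--Lott form the first follows from the work of Ma
\cite{Ma}. The second is a gluing formula.

For a single manifold, gluing formulas are due to L\"uck \cite{Lu}, Vishik
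\cite{Vi}, Br\"uning--Ma \cite{BM} and Lesch \cite{Le}, among others. For
fibrations, Zhu \cite{Z1} defined the torsion form in the presence of a boundary
and conjectured the gluing formula. He proved it when there is a suitable
fiberwise Morse function, using the comparison theorem of Bismut and Goette
\cite{BG}, and in \cite{Z2} when the cutting hypersurface is fiberwise acyclic.
Puchol, Zhang and Zhu \cite{PZZ} settled the general case by combining an
adiabatic limit with a Witten-type deformation; the version stated below is
deduced from theirs in \cite{Z3}. The simplest earlier proof that we know is
that of Yan \cite{Y2}, which builds on \cite{Y1}. It uses a Witten deformation by
functions that are not Morse, and requires spectral convergence for a singular
family of Laplacians and the study of a one-dimensional model.

We now state the result. Let $\pi:M\to S$ be a smooth fibration with closed
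$m$-dimensional fiber $Z$ over a compact manifold $S$, which we may take to be
connected. Let $(F,\nabla^F)$ be a flat complex vector bundle on $M$. Suppose
that a hypersurface $X$ cuts $M$ into $M_1$ and $M_2$, and that $X,M_1,M_2$ fiber
over $S$ with fibers $Y,Z_1,Z_2$. Choose a horizontal bundle $T^HM$, a vertical
metric $g^{TZ}$ and a Hermitian metric $h^F$. Let
$X\times(-\varepsilon,\varepsilon)$ be a fiberwise collar with normal coordinate
$x$, negative in $M_1$, and trivialize $F$ in the $x$-direction by parallel
transport. We \textbf{assume} that on the collar
\begin{equation}\label{product}
T^HM\text{ and }h^F\text{ are pulled back from }X,\qquad g^{TZ}=dx^2+g^{TY}.
\end{equation}

Let $\cT$ be the torsion form of $M$. Let $\cT_{\rm abs}$ be that of $M_1$ with
absolute boundary conditions, and $\cT_{\rm rel}$ that of $M_2$ with relative
boundary conditions. The fiberwise cohomology groups form an exact sequence of
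flat vector bundles
\begin{equation}\label{les}
\cH:\ \cdots\to H^k(Z_2,Y,F)\to H^k(Z,F)\to H^k(Z_1,F)
\xrightarrow{\ \delta\ }H^{k+1}(Z_2,Y,F)\to\cdots.
\end{equation}
The first three terms shown have degrees $3k$, $3k+1$, $3k+2$. We give $\cH$ the
$L^2$-metrics and denote its torsion form by $T_f(\cH)$. Let $Q^S$ be the space
of real even forms on $S$, and $Q^{S,0}$ the subspace of exact ones.

\begin{thm}\label{main}
Under assumption \eqref{product}, we have in $Q^S/Q^{S,0}$
\[
\cT-\cT_{\rm abs}-\cT_{\rm rel}=\frac{\log2}{2}\rk(F)\chi(Y)+T_f(\cH).
\]
\end{thm}

This is the main theorem of \cite{Z1} with its Morse hypothesis removed, that is,
the conjecture of that paper. The statement is known from the works above. Our
contribution is the proof.

The idea is to rotate the two sides of the collar into each other through an
angle $\theta$. This gives flat superconnections $A_0+\theta K$ on one fixed
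space, with $K$ bounded. At $\theta=0$ we have the two boundary problems, and at
$\theta=\pi/4$ we have $M$. For $\theta>0$, varying $\theta$ only changes the
metric. The resulting anomaly is read off from the double of $M_2$, and
integrates to $\frac12\log2\,\rk(F)\chi(Y)$. As $\theta\to0$, first-order
perturbation theory shows that the small eigenvalues are governed by
$\theta\delta$, and they produce $T_f(\cH)$.

The deformation is Vishik's family of transmission conditions \cite{Vi}. Moving
it to a fixed domain by a gauge transformation is an idea of Lesch \cite{Le}.
Both authors treat a single manifold, where the torsion is a determinant, and
our evaluation of the anomaly by reflection also follows their approach. Yan
\cite{Y1} points out that the two ends of his deformation correspond to those of
Vishik's. Integrating a closed one-form in two parameters is the method of
Bismut and Lebeau \cite{BLe}, and Lemma \ref{resolvent} is a variant of the large
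time estimates of \cite{BL}. The relation between small eigenvalues and the exact
sequence appears in \cite{PZZ,Y1,Y2}; see \cite{Fa} for the degeneration of the
scalar torsion under a deformation of the differential. What we add is the
variation formula for Vishik's deformation in families, and an elementary
treatment of its degenerate end for torsion forms.

Apart from the definitions, we use Hodge theory, the standard properties of heat
operators on closed manifolds, and two finite-dimensional results of \cite{BL},
stated as Theorem \ref{BLfacts}. We use no comparison with combinatorial torsion,
no adiabatic limit or Witten deformation, and no local index computation.

Section \ref{s1} recalls the torsion forms. Section \ref{s2} studies bounded
perturbations of a skew-adjoint operator. Section \ref{s3} proves Theorem
\ref{main}.

\section{Bismut--Lott torsion forms}\label{s1}

Section \ref{s11} treats complexes of finite rank, and Section \ref{s12} treats
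fibrations. Throughout, $n=\dim S$, brackets are supercommutators, $N$ is the
number operator, and $\varphi$ multiplies $k$-forms on $S$ by $(2i\pi)^{-k/2}$.
We put
\[
f(z)=ze^{z^2},\qquad f'(z)=(1+2z^2)e^{z^2},\qquad \gamma(t)=f'(i\sqrt t/2).
\]

\subsection{The torsion form of a complex of flat vector bundles}\label{s11}
Let $(E,\nabla,v)$ be a complex of flat vector bundles on $S$ with a Hermitian
metric $h$. Set
\[
V=\tfrac12(v^*-v),\qquad B=\tfrac12(\nabla^*-\nabla),\qquad D_t=\sqrt t\,V+B,
\qquad a(t)=\varphi\Trs\bigl[\tfrac N2f'(D_t)\bigr].
\]
A positive even power of a matrix of one-forms has trace zero. Hence
\begin{equation}\label{rank}
\operatorname{Tr}\bigl[f'(B)|_{E^k}\bigr]=\rk E^k,
\end{equation}
and $a(0)=\frac12\sum(-1)^kk\rk E^k$. Put
$a(\infty)=\frac12\sum(-1)^kk\rk H^k(E)$.

\begin{defn}[{\cite[Def.~2.20]{BL}}]
The torsion form of $E$ is
\begin{equation}\label{torsion}
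T_f(E)=-\int_0^\infty\Bigl[a(t)-a(\infty)-\bigl(a(0)-a(\infty)\bigr)\gamma(t)
\Bigr]\frac{dt}t.
\end{equation}
\end{defn}

\begin{thm}[{\cite[Prop.~2.6, Thm.~2.24]{BL}}]\label{BLfacts}
Identify $H(E)$ with $\Ker V$, give it the induced metric, and let $P$ be the
orthogonal projection onto it.
\begin{enumerate}
\item The flat connection of $H(E)$ is $P\nabla P$. So its one-form $B$ is $PBP$.
\item Let $h_l$, $0\le l\le1$, be a smooth path of metrics on $E$. Modulo exact
forms, $T_f(E,h_1)-T_f(E,h_0)=\widetilde f(E)-\widetilde f(H(E))$, where
\[
\widetilde f(E)=\int_0^1\varphi\Trs\bigl[\tfrac12h_l^{-1}(\partial_lh_l)f'(B_l)
\bigr]dl,
\]
and $\widetilde f(H(E))$ is defined in the same way from the induced metrics.
\end{enumerate}
\end{thm}

We also need the McKean--Singer identity
\begin{equation}\label{MS}
\Trs f'(D_t)=\sum(-1)^k\rk H^k(E).
\end{equation}
Indeed, if an odd operator $D$ varies, the derivative of $\Trs e^{rD^2}$ is
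$r\Trs[D,\dot De^{rD^2}]=0$. So we may replace $B$ by zero, and then \eqref{MS} is
the classical formula.

\begin{lemma}\label{rules}
\begin{enumerate}
\item $T_f$ is additive under orthogonal direct sums and invariant under even
shifts of degree. It vanishes if $v=0$. It also vanishes for a two-term complex
given by the identity map of a flat Hermitian bundle.
\item If each $v:E^k\to E^{k+1}$ is multiplied by a constant $\mu_k>0$, then
modulo exact forms $T_f$ changes by a linear combination of the $\log\mu_k$, with
constant coefficients independent of the $\mu_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Additivity is clear. By \eqref{MS}, an even shift adds the same constant to
$a(t)$, $a(0)$ and $a(\infty)$. If $v=0$, then $a(t)$ is constant. For the identity
map, $D_t^2=B^2-t/4$, so $a(t)=a(0)\gamma(t)$ and $a(\infty)=0$. This proves (1).
The operation in (2) amounts to multiplying the metric of $E^k$ by
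$\prod_{j<k}\mu_j^2$, so (2) follows from Theorem \ref{BLfacts} and \eqref{rank}.
\end{proof}

\subsection{The torsion form of a fibration}\label{s12}
The horizontal bundle splits the exterior differential as $d^M=d^Z+\nabla+i_T$
\cite[Prop.~3.4]{BL}. Here $\nabla$ is the Lie derivative along horizontal lifts,
and $i_T$ is contraction with the curvature of $T^HM$. Thus $d^M$ is a flat
superconnection on the bundle of fiberwise forms $\Omega(Z,F)$. For such a
superconnection $A$, with formal $L^2$-adjoint $A^*$, put
\begin{equation}\label{Dt}
A'=t^{N/2}At^{-N/2},\qquad A''=t^{-N/2}A^*t^{N/2},\qquad D_t=\tfrac12(A''-A').
\end{equation}
For $A=d^M$ this gives
\[
D_t=\sqrt t\,V+B+t^{-1/2}B',\qquad V=\tfrac12(d^{Z*}-d^Z).
\]
The terms $B=\frac12(\nabla^*-\nabla)$ and $B'=\frac12(i_T^*-i_T)$ are forms of
degrees one and two on $S$, with values in endomorphisms of
$\Lambda(T^*Z)\otimes F$. The first preserves the vertical degree.

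The form $\cT$ is defined by \eqref{torsion}, with this $D_t$, with
$H(E)=H(Z,F)$, and with $a(0)=\frac m4\rk(F)\chi(Z)$ \cite[Def.~3.22]{BL}. The forms
$\cT_{\rm abs}$ and $\cT_{\rm rel}$ are defined in the same way from $Z_1$ and
$(Z_2,Y)$, with the corresponding boundary conditions on $D_t^2$ \cite{Z1}.

We describe these conditions by reflection. By \eqref{product}, all the data
extend to the doubles of $M_1$ and $M_2$. Write a form near $Y$ as
$w'+dx\wedge w''$. The absolute conditions are $w''=\partial_xw'=0$ on $Y$, and the
relative ones are $w'=\partial_xw''=0$ on $Y$. They say precisely that the even,
respectively odd, extension to the double is of Sobolev class $H^2$. So the two
boundary problems are the even and odd parts of problems on closed manifolds. In
particular the three defining integrals converge uniformly on $S$, by
\cite[Thm.~3.21]{BL} and its equivariant version \cite[\S3]{BG}.

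Write $\hh=L^2\Omega(Z_1,F)\oplus L^2\Omega(Z_2,F)$. Let $\cE\subset\hh$ consist of
the pairs $(w_1,w_2)$ such that the even extension of $w_1$ and the odd extension
of $w_2$ are smooth. Then $d^M$ defines a flat superconnection
\[
A_0=v_0+\nabla+i_T
\]
on $\cE$, which is the direct sum of the two boundary problems. We also write
$v_0$ for its closure in $\hh$. From now on, in the geometric setting, $V$ denotes
$\frac12(v_0^*-v_0)$. Hodge theory gives
\[
\Ker V=H_1\oplus H_2,\qquad H_1\cong H(Z_1,F),\qquad H_2\cong H(Z_2,Y,F).
\]
The flows of horizontal vector fields give the parallel transport of $\nabla$,
and they induce the parallel transport of the flat connections in cohomology.
Therefore Theorem \ref{BLfacts}(1) holds here too. The proof of \eqref{MS} also
applies unchanged to each boundary problem.

\section{Bounded perturbations and small eigenvalues}\label{s2}

This section is abstract. Section \ref{s21} proves one resolvent estimate.
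Section \ref{s22} deduces from it the behavior of a torsion form when the
cohomology jumps at first order.

\subsection{A resolvent estimate}\label{s21}
Let $V$ be an odd skew-adjoint operator with compact resolvent on a Hilbert space
graded by finitely many degrees. Let $P$ be the orthogonal projection onto
$\Ker V$, and let $V^{-1}$ be the inverse of $V$ on $(\Ker V)^\perp$, extended by
zero. We assume that the Schatten norm $\|V^{-1}\|_p$ is finite for some integer
$p\ge1$. In the geometric setting $p=m+1$ will do.

A \emph{perturbation} is a bounded odd operator $L$ with coefficients in
$\Lambda(T_b^*S)$ whose part of form degree zero is skew-adjoint. Let $D=rV+L$
with $r>0$. The part of $L$ of positive form degree is nilpotent. So for
$|\operatorname{Re}z|\ge1$ the resolvent $(z-D)^{-1}$ is a finite Neumann series in
the resolvent of a skew-adjoint operator, and it is bounded in terms of $n$ and
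$\|L\|$ alone. If $g$ is a polynomial times $e^{z^2}$, then
\begin{equation}\label{contour}
g(D)=\frac1{2i\pi}\int_\Gamma g(z)(z-D)^{-1}dz,
\end{equation}
where $\Gamma$ is the boundary of the strip $|\operatorname{Re}z|\le1$. Functions
of $PLP$ are computed on $\Ker V$ and extended by zero.

\begin{lemma}\label{resolvent}
Let $r\ge r_0>0$. For $z\in\Gamma\cup\{2\}$,
\begin{gather}
\bigl\|(z-rV-L)^{-1}-P(z-PLP)^{-1}P\bigr\|_p\le C|z|/r,\label{res1}\\
\bigl\|f'(rV+L)-f'(PLP)\bigr\|_1\le C/r.\label{res2}
\end{gather}
Moreover $f'(rV+L)$ is Lipschitz in $L$ for the trace norm, with constant $C$.
Here $C$ depends only on $n,p,r_0$ and on bounds for $\|L\|$, $\rk P$ and
$\|V^{-1}\|_p$.
\end{lemma}

\begin{proof}
Let $R=(z-rV-L)^{-1}$. We have
\[
(1-P)R=r^{-1}V^{-1}\bigl((z-L)R-1\bigr),\qquad
R(1-P)=r^{-1}\bigl(R(z-L)-1\bigr)V^{-1}.
\]
Both are $O(|z|/r)$ in $\|\cdot\|_p$. Also $(z-PLP)PRP=P+PL(1-P)RP$. This proves
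\eqref{res1}.

Now write $f'(D)=(2-D)^{-p}g(D)$ with $g(z)=(2-z)^pf'(z)$, and likewise for $PLP$.
Apply \eqref{res1} to the $p$ resolvents and, through \eqref{contour}, to $g(D)$.
H\"older's inequality gives \eqref{res2}. The same factorization and the
resolvent identity give the Lipschitz bound.
\end{proof}

In our applications the data depend smoothly on $b\in S$ and the kernels have
constant dimension. All bounds are then uniform on $S$.

Let $B$ be a one-form with values in bounded operators of degree zero, and let
$B'$ be a perturbation of positive form degree. Suppose that $\Ker V$ is a graded
subspace. Lemma \ref{resolvent} and \eqref{rank} give, as $t\to\infty$,
\begin{equation}\label{large}
\varphi\Trs\bigl[\tfrac N2f'(\sqrt t\,V+B+t^{-1/2}B')\bigr]
=\tfrac12\Trs[NP]+O(t^{-1/2}).
\end{equation}

\subsection{A jump of the cohomology}\label{s22}
Let $W$ be bounded, odd and skew-adjoint. Put $V_\theta=V+\theta W$ and
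$\widehat W=PWP|_{\Ker V}$. Let $P_\theta$ and $\widehat P$ be the orthogonal
projections onto their kernels, which we assume to be graded subspaces. Set
\begin{align*}
a(t,\theta)&=\varphi\Trs\bigl[\tfrac N2f'(\sqrt t\,V_\theta+B+t^{-1/2}B')\bigr],\\
\widehat a(t)&=\varphi\Trs\bigl[\tfrac N2f'(\sqrt t\,\widehat W+PBP)\bigr].
\end{align*}
Their limits as $t\to\infty$ are given by \eqref{large}, and
$a(\infty,0)=\widehat a(0)$. Let $\widehat T(\theta)$ be the integral
\eqref{torsion} formed with the function $t\mapsto\widehat a(\theta^2t)$.

\begin{defn}
For $s>0$, the truncated relative torsion is
\[
\Theta_s(\theta)=-\int_0^\infty\Bigl[\mathbf 1_{t\ge s}
\bigl(a(t,\theta)-a(t,0)\bigr)-\bigl(a(\infty,\theta)-a(\infty,0)\bigr)
\bigl(1-\gamma(t)\bigr)\Bigr]\frac{dt}t.
\]
\end{defn}

In finite dimension, with $B'=0$, we also allow $s=0$. For a family of flat
complexes, $\Theta_0(\theta)$ is then the torsion form at $\theta$ minus the
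torsion form at $0$.

\begin{prop}\label{jump}
Suppose that $\dim\Ker V_\theta=\dim\Ker\widehat W$ for all small $\theta>0$. Then,
for fixed $s$ and as $\theta\to0^+$,
\[
\|P_\theta-\widehat P\|\to0,\qquad \Theta_s(\theta)-\widehat T(\theta)\to0.
\]
\end{prop}

\begin{proof}
By \eqref{res1} with $r=1/\theta$ and $L=W$, the compact normal operators
$(1-V_\theta/\theta)^{-1}$ converge in $\|\cdot\|_p$ to $P(1-\widehat W)^{-1}P$. By
hypothesis, the eigenvalue $1$ has the same multiplicity in these operators as in
their limit. So no other eigenvalue approaches $1$, and $P_\theta\to\widehat P$.
For small $\theta>0$ it follows that
\begin{equation}\label{gap}
\|(V_\theta/\theta)^{-1}\|_p\le C,\qquad a(\infty,\theta)=\widehat a(\infty).
\end{equation}

Put $e(t,\theta)=a(t,\theta)-a(t,0)-\widehat a(\theta^2t)+\widehat a(0)$. The terms
containing $\gamma$ cancel, and
\[
\Theta_s(\theta)-\widehat T(\theta)=-\int_s^\infty e(t,\theta)\frac{dt}t
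+\int_0^s\bigl(\widehat a(\theta^2t)-\widehat a(0)\bigr)\frac{dt}t.
\]
The last integral is $O(\theta)$. We split the other at $t=\nu/\theta^2$, where
$\nu\ge1$ is fixed.

For $t\le\nu/\theta^2$, the perturbation $L=\theta\sqrt t\,W+B+t^{-1/2}B'$ is
bounded independently of $\theta$. The Lipschitz bound gives
$|e|\le C_\nu\theta\sqrt t$; when $s=0$ this holds down to $t=0$, directly from
\eqref{contour}. Estimate \eqref{res2} with $r=\sqrt t$, used at $\theta$ and at
$0$, gives $|e|\le C_\nu t^{-1/2}$. Use the first bound for $t\le1/\theta$ and the
second for $t\ge1/\theta$. This part of the integral is then at most
$4C_\nu\sqrt\theta$.

For $t\ge\nu/\theta^2$, apply Lemma \ref{resolvent} to $V_\theta/\theta$ with
$r=\theta\sqrt t$. By \eqref{gap} its constant is independent of $\theta$, so
$a(t,\theta)=\widehat a(\infty)+O(1/(\theta\sqrt t))$. By \eqref{large}, the same
holds for $\widehat a(\theta^2t)$, and $a(t,0)=\widehat a(0)+O(t^{-1/2})$. Hence this
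part is at most $C\nu^{-1/2}$, with $C$ independent of $\nu$ and $\theta$. Let
$\theta\to0$ and then $\nu\to\infty$.
\end{proof}

\section{The gluing formula}\label{s3}

Section \ref{s31} constructs the deformation. Section \ref{s32} states three
intermediate results and derives Theorem \ref{main} from them. They are proved in
Sections \ref{s33}--\ref{s35}.

\subsection{Rotation of the collar}\label{s31}
Let $\phi$ be the reflection $x\mapsto-x$ of the collar. On forms over the collar
define
\[
J(w_1,w_2)=(-\phi^*w_2,\ \phi^*w_1).
\]
Then $J^2=-1$ and $J^*=-J$. By \eqref{product}, away from $X$ the operator $J$
commutes with $d^M$, with its adjoint, and with even functions of $x$. Fix an even
function $\rho(x)$ supported in $(-\varepsilon/2,\varepsilon/2)$ and equal to $1$
near $0$. Let $Q$ be multiplication by the characteristic function of $M_2$. For
$0\le\theta\le\pi/4$ put
\[
U_\theta=e^{\theta\rho J},\qquad Q_\theta=U_\theta^{-1}QU_\theta,\qquad
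K=d\rho\wedge J.
\]
The operator $U_\theta$ is unitary, and away from $X$ we have
$U_\theta^{-1}d^MU_\theta=d^M+\theta K$. Since $K$ vanishes near $X$, it preserves
$\cE$. Thus
\[
A_\theta=A_0+\theta K=v_\theta+\nabla+i_T,\qquad v_\theta=v_0+\theta K,
\]
is a flat superconnection on $\cE$. Its operator \eqref{Dt} is
\[
D_{t,\theta}=\sqrt t\,(V+\theta W)+B+t^{-1/2}B',\qquad W=\tfrac12(K^*-K).
\]
We use the notation of Section \ref{s22} for this family. The operator $W$ is
bounded on every Sobolev space of the two doubles. Hence, by elliptic regularity,
the heat operators of $D_{t,\theta}^2$ have kernels that are smooth in all
variables, and Duhamel's formula holds.

Near $X$ we have $U_{\pi/4}^{-1}w=2^{-1/2}(w+\phi^*w,\ w-\phi^*w)$. So $U_{\pi/4}$
maps $\cE$ onto the smooth forms on $Z$, and it conjugates $A_{\pi/4}$ to the
superconnection $d^M$ of $M$. Since $\chi(Z)=\chi(Z_1)+\chi(Z_2,Y)$, the terms
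$a(0)$ in the three torsion forms cancel. Therefore
\begin{equation}\label{endpoint}
\cT-\cT_{\rm abs}-\cT_{\rm rel}=\lim_{s\to0}\Theta_s(\pi/4).
\end{equation}

For $0<\theta\le\pi/4$ put $\lambda=\tan\theta$ and
\[
\Psi_\theta=\lambda^{-Q}U_\theta,\qquad
G=\Psi_\theta^{-1}\partial_\theta\Psi_\theta
=\rho J-\frac{Q_\theta}{\sin\theta\cos\theta}.
\]

\begin{lemma}\label{gauge}
Let $0<\theta\le\pi/4$.
\begin{enumerate}
\item On $\cE$, in the sense of distributions on the doubles,
$[v_\theta,G]=K$ and $[v_\theta^*,G^*]=-K^*$.
\item $\Psi_\theta$ identifies $(\Ker V_\theta,P_\theta\nabla P_\theta)$ with the
flat bundle $H(Z,F)$. Let $h_\theta$ be the resulting metric on $H(Z,F)$. Then
$h_{\pi/4}$ is the $L^2$-metric, and
\begin{equation}\label{metric}
\tfrac12h_\theta^{-1}\partial_\theta h_\theta
=\frac{P_\theta Q_\theta P_\theta}{\sin\theta\cos\theta}.
\end{equation}
\end{enumerate}
\end{lemma}

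\begin{proof}
Consider pairs $w=(w_1,w_2)$ that are smooth up to the boundary, and let $\iota^*$
be pullback to $Y$. Let $\cD$ be the space of those with $\iota^*w_2=0$, and $\cD_Z$
the space of those with $\iota^*w_1=\iota^*w_2$. By Stokes' formula, $\cD$ lies in
the domain of $v_\theta$, and $\cD_Z$ lies in the domain of the closure of $d^Z$ on
$Z$. Both are cores, since they contain the respective spaces of smooth forms. A
direct computation gives
\[
\iota^*(\Psi_\theta w)_2-\iota^*(\Psi_\theta w)_1=\frac{\iota^*w_2}{\sin\theta}.
\]
Hence $\Psi_\theta\cD=\cD_Z$. On $\cD$ we have $\Psi_\theta v_\theta=d^Z\Psi_\theta$,
because $\lambda^{-Q}$ is locally constant away from $Y$. Differentiating in
$\theta$ gives $G\cD\subset\cD$ and $[v_\theta,G]=K$. Taking adjoints completes the
proof of (1).

Passing to closures, $\Psi_\theta$ is a bounded isomorphism from $(\hh,v_\theta)$
to the $L^2$ de Rham complex of $Z$. It commutes with the horizontal flows. With
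Hodge theory, this gives the identification in (2). Under it, $h_\theta(\xi,\xi)$
is the minimum of $\|\Psi_\theta^{-1}w\|^2=\|\lambda^Qw\|^2$ over the closed $L^2$
forms $w$ representing $\xi$. The variation of the minimizer does not contribute
to the derivative, and $\partial_\theta\log\lambda=1/(\sin\theta\cos\theta)$. This
proves \eqref{metric}.
\end{proof}

\subsection{The main result}\label{s32}
By de Rham's theorem, a smooth form whose integral over every smooth singular
cycle vanishes is exact. So we fix such a cycle $c$ in $S$ and, from now on,
\emph{replace every form by its integral over $c$}, keeping the same symbol.
Constants are regarded as forms of degree zero. Write $\tau=\int_c\varphi\Trs$, and
put
\[
q(t,\theta)=\tau\bigl[Q_\theta f'(D_{t,\theta})\bigr],\qquad
\chi_2=\rk(F)\chi(Z_2,Y),\qquad \chi_Y=\rk(F)\chi(Y).
\]
Let $\cH_\theta$ be the sequence \eqref{les} with the following metrics: $\lambda^2$
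times the $L^2$-metric on $H(Z_2,Y,F)$, the metric $h_\theta$ on $H(Z,F)$, and the
$L^2$-metric on $H(Z_1,F)$. Thus $\cH_{\pi/4}=\cH$.

\begin{prop}\label{variation}
For $t>0$ and $0<\theta\le\pi/4$,
\[
\sin\theta\cos\theta\ \partial_\theta a(t,\theta)=t\,\partial_tq(t,\theta).
\]
\end{prop}

\begin{prop}\label{local}
There is $C>0$ such that for $0<t\le1$ and $0\le\theta\le\pi/4$,
\[
\bigl|q(t,\theta)-\chi_2-\chi_Y\sin^2\theta\bigr|\le C\theta\sqrt t.
\]
\end{prop}

\begin{prop}\label{limit}
For each $s>0$ there is a constant $\kappa$ such that, as $\theta\to0^+$,
\[
\Theta_s(\theta)-T_f(\cH_\theta)=\kappa\log\theta+o(1).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
For $\theta>0$, the graded dimension of $\Ker V_\theta$ is constant by Lemma
\ref{gauge}. So $a(\infty,\theta)$ is constant. By Lemma \ref{resolvent}, as
$t\to\infty$ the function $q(t,\theta)$ converges, locally uniformly in $\theta>0$,
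to
\[
q(\infty,\theta)=\tau\bigl[P_\theta Q_\theta P_\theta f'(P_\theta BP_\theta)\bigr].
\]
Integrate Proposition \ref{variation} over a rectangle
$[s,t_1]\times[\theta_1,\theta_2]$ and let $t_1\to\infty$. This gives
\[
\sin\theta\cos\theta\ \partial_\theta\Theta_s(\theta)=q(s,\theta)-q(\infty,\theta).
\]
Next apply Theorem \ref{BLfacts}(2) to the exact sequence $\cH_\theta$. The bundles
$H^k(Z_2,Y,F)$ have degree $3k$ and contribute through \eqref{rank}. The bundles
$H^k(Z,F)$ have degree $3k+1$ and contribute through \eqref{metric}, with the
opposite sign. Hence
\[
\sin\theta\cos\theta\ \partial_\theta T_f(\cH_\theta)=\chi_2-q(\infty,\theta).
\]
Subtract, and use Proposition \ref{local}. For $s\le1$ we obtain, uniformly in
$\theta\in(0,\pi/4]$,
\[
\partial_\theta\bigl(\Theta_s(\theta)-T_f(\cH_\theta)\bigr)
=\frac{q(s,\theta)-\chi_2}{\sin\theta\cos\theta}=\chi_Y\tan\theta+O(\sqrt s).
\]
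This derivative is bounded, so $\kappa=0$ in Proposition \ref{limit}. Thus
$\Theta_s(\theta)-T_f(\cH_\theta)$ tends to zero with $\theta$, and
\[
\Theta_s(\pi/4)-T_f(\cH)=\chi_Y\int_0^{\pi/4}\tan\theta\,d\theta+O(\sqrt s)
=\frac{\log2}2\chi_Y+O(\sqrt s).
\]
Let $s\to0$ and apply \eqref{endpoint}.
\end{proof}

\subsection{Proof of Proposition \ref{variation}}\label{s33}
Let $A',A''$ be given by \eqref{Dt} with $A=A_\theta$. Put
$\Delta=[A',A'']=-4D_{t,\theta}^2$. By flatness, $A'$ and $A''$ commute with
$\Delta$. We have $G+G^*=-2Q_\theta/(\sin\theta\cos\theta)$ and
$f'(D_{t,\theta})=(1+2\partial_r)e^{-r\Delta/4}|_{r=1}$. So it suffices to prove
that for every $r>0$
\begin{equation}\label{goal}
\partial_\theta\,\tau\bigl[Ne^{-r\Delta}\bigr]
=-t\partial_t\,\tau\bigl[(G+G^*)e^{-r\Delta}\bigr].
\end{equation}

The operators $G$ and $G^*$ commute with $N$, $\nabla$, $i_T$ and their adjoints.
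By Lemma \ref{gauge}(1) and \eqref{Dt},
\begin{equation}\label{derivs}
\begin{aligned}
\partial_\theta A'&=[A',G],&\qquad\partial_\theta A''&=-[A'',G^*],\\
2t\partial_tA'&=-[A',N],&2t\partial_tA''&=[A'',N].
\end{aligned}
\end{equation}
For fiberwise operators $\Phi,\Phi'$ put
\[
\{\Phi,\Phi'\}=\int_0^r\tau\bigl[\Phi e^{-u\Delta}\Phi'e^{-(r-u)\Delta}\bigr]du.
\]
This pairing is symmetric on even operators. By Duhamel's formula, a variation
$\dot\Delta$ changes $\tau[\Phi e^{-r\Delta}]$ by $-\{\Phi,\dot\Delta\}$.

Let $A$ be $A'$ or $A''$. The supertrace of the supercommutator of $A$ with a smooth
family of smoothing operators is an exact form, so it is killed by $\tau$. Applied
to the integrand for each $0<u<r$, this gives
\begin{equation}\label{parts}
\{\Phi,[A,\Phi']\}=-(-1)^{\deg\Phi}\{[A,\Phi],\Phi'\}.
\end{equation}
We may take $(A,\Phi')=(A',G)$ or $(A'',G^*)$ here, although $G$ is discontinuous on
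the doubles. Indeed $\Phi'$ stands between two smoothing operators, and the first
line of \eqref{derivs} holds in the sense of distributions.

By \eqref{derivs}, $\partial_\theta\Delta=[A'',[A',G]]-[A',[A'',G^*]]$. Two
applications of \eqref{parts} give
\[
\{N,\partial_\theta\Delta\}=-\{[A',[A'',N]],G\}+\{[A'',[A',N]],G^*\}.
\]
The second line of \eqref{derivs} and the Jacobi identity give
\[
[A',[A'',N]]=t\partial_t\Delta+\tfrac12[\Delta,N],\qquad
[A'',[A',N]]=-t\partial_t\Delta+\tfrac12[\Delta,N].
\]
If $\Phi$ is even and commutes with $N$, then
$\{\Phi,[\Delta,N]\}=-\tau\bigl[\Phi[e^{-r\Delta},N]\bigr]=0$. Therefore
$\{N,\partial_\theta\Delta\}=-\{G+G^*,t\partial_t\Delta\}$, which is \eqref{goal}.
\qed

\subsection{Proof of Proposition \ref{local}}\label{s34}
Let $\widetilde M$ be the double of $M_2$, cut along $X$, with the mirror image of
$M_2$ in the role of $M_1$. A tilde marks the objects attached to it. We compute
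$\widetilde q$ exactly, and then compare it with $q$.

On $\widetilde M$ the operator $J$ is globally defined, and $e^{\theta J}$ commutes
with the exterior differential and its adjoint away from $X$. The unitary operator
$e^{\theta(\rho-1)J}$ is the identity near $X$, so it preserves $\widetilde\cE$. It
conjugates $\widetilde D_{t,\theta}$ to $\widetilde D_{t,0}$, and $Q_\theta$ to
$e^{-\theta J}Qe^{\theta J}$. The last operator has diagonal blocks $\sin^2\theta$
and $\cos^2\theta$, while $\widetilde D_{t,0}$ is block diagonal. By \eqref{MS},
\begin{equation}\label{model}
\widetilde q(t,\theta)=\rk(F)\bigl(\chi(Z_2)\sin^2\theta+\chi(Z_2,Y)\cos^2\theta
\bigr)=\chi_2+\chi_Y\sin^2\theta.
\end{equation}
Also $q(t,0)=\chi_2$ by \eqref{MS}. So it remains to show that
$\partial_\theta(q-\widetilde q)=O(\sqrt t)$, uniformly in $\theta$.

The data of $M$ and $\widetilde M$ agree on the union $O$ of $M_2$ and the collar.
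Let $\ell=p+n+1$. Choose smooth functions $\psi_1,\dots,\psi_\ell$ with compact
support in $O$, equal to $1$ on $M_2\cup\{|x|\le\varepsilon/2\}$, such that
$\psi_{j+1}=1$ near the support of $\psi_j$. Then
$Q_\theta\psi_j=\psi_jQ_\theta=Q_\theta$. The commutators
$\eta_j=[D_{t,\theta},\psi_j]=\sqrt t\,[V,\psi_j]$ are independent of $\theta$, have
norm $O(\sqrt t)$, and satisfy $\psi_j\eta_{j+1}=0$.

Let $R$ and $\widetilde R$ be the resolvents of $D_{t,\theta}$ and
$\widetilde D_{t,\theta}$ at $z\in\Gamma$. Then
\[
R\psi_\ell-\psi_\ell\widetilde R=R\eta_\ell\widetilde R,\qquad
Q_\theta R\eta_{j+1}=Q_\theta\psi_jR\eta_{j+1}=-Q_\theta R\eta_jR\eta_{j+1}.
\]
By iteration,
\begin{equation}\label{chain}
Q_\theta RQ_\theta-Q_\theta\widetilde RQ_\theta
=\pm\,Q_\theta R\eta_1R\eta_2\cdots R\eta_\ell\widetilde RQ_\theta.
\end{equation}

Expand each resolvent on the right in its Neumann series in $B+t^{-1/2}B'$. At most
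$n$ such factors occur in a nonzero term of the whole product, and together they
cost $O(t^{-n/2})$. Each remaining resolvent $(z-\sqrt t\,V_\theta)^{-1}$, on $M$ or
on $\widetilde M$, has norm at most $1$. Its Schatten $p$-norm is $O(|z|t^{-1/2})$,
because
\[
\sqrt t\,(1-V_\theta)(z-\sqrt t\,V_\theta)^{-1}
=1+(\sqrt t-z)(z-\sqrt t\,V_\theta)^{-1}.
\]
Use the Schatten bound for $p$ of these resolvents. Then \eqref{chain} has trace norm
at most $C|z|^pt^{(\ell-p-n)/2}=C|z|^p\sqrt t$. Its $\theta$-derivative obeys the same
bound, since $\partial_\theta R=\sqrt t\,RWR$ and $\partial_\theta Q_\theta$ is
bounded. Integrating against $f'(z)$ over $\Gamma$ and applying $\tau$ gives
$\partial_\theta(q-\widetilde q)=O(\sqrt t)$. \qed

\subsection{Proof of Proposition \ref{limit}}\label{s35}
We write $\approx$ when two functions of $\theta$ differ by a constant multiple of
$\log\theta$ plus $o(1)$, as $\theta\to0^+$. Let $\cC$ be the flat complex
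$H_1\oplus H_2$ with differential $\delta:H_1^k\to H_2^{k+1}$, graded by the degree
of forms. We show that
\[
\Theta_s(\theta)\approx T_f(\cC)\approx T_f(\cH_\theta).
\]

\emph{Step 1: the small eigenvalues.}
If $w\in H_1$, then $(w,\rho\phi^*w)$ is a smooth extension of $w$ to $Z$, and its
differential is $Kw$. So $PKw=\delta w$. (Another sign convention for $\delta$ would
not change any torsion form.) If $w\in H_2$, then $Kw=-v_0(\rho\phi^*w,0)$, so
$PKw=0$. Hence $\widehat W=\frac12(\delta^*-\delta)$, and
\[
\Ker\widehat W=H(\cC)=\Ker(\delta|_{H_1})\oplus\Coker\delta,
\]
where $\Coker\delta$ is realized as the orthogonal complement of $\delta H_1$ in
$H_2$. By exactness of \eqref{les}, this space has the dimension of $H(Z,F)$. By
Lemma \ref{gauge}, so does $\Ker V_\theta$ for $\theta>0$.

Thus Proposition \ref{jump} applies, and $\widehat T(\theta)$ is the torsion form of
$\cC$ with differential $\theta\delta$. With Lemma \ref{rules}(2) we get
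$\Theta_s(\theta)\approx T_f(\cC)$. We also get $P_\theta\to\widehat P$.

\emph{Step 2: the limit of the exact sequence.}
Represent $H(Z_1,F)$ by harmonic forms, $H(Z_2,Y,F)$ by $\lambda$ times harmonic
forms, and $H(Z,F)$ by $\Ker V_\theta$. These identifications are isometric for the
metrics of $\cH_\theta$, which becomes
\[
\cdots\to H_2^k\xrightarrow{\ \alpha_\theta\ }(\Ker V_\theta)^k
\xrightarrow{\ \beta_\theta\ }H_1^k\xrightarrow{\ \lambda\delta\ }H_2^{k+1}\to\cdots,
\]
with $\alpha_\theta=P_\theta U_\theta^{-1}$ and $\beta_\theta=P(1-Q)U_\theta$. The
one-form $B$ of each term is the compression of $B$ to that subspace of $\hh$. Let
$\cH'_\theta$ be this sequence with $\lambda\delta$ replaced by $\delta$. Lemma
\ref{rules}(2) gives $T_f(\cH_\theta)\approx T_f(\cH'_\theta)$.

Identify $H(\cC)$ with $\Ker V_\theta$ by the unitary part of $P_\theta\widehat P$.
Since $P_\theta\to\widehat P$ and $U_\theta\to1$, the differential and the one-form of
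$\cH'_\theta$ converge uniformly to those of
\[
\cH'_0:\ \cdots\to H_2^k\xrightarrow{\ \alpha_0\ }H^k(\cC)
\xrightarrow{\ \beta_0\ }H_1^k\xrightarrow{\ \delta\ }H_2^{k+1}\to\cdots.
\]
Here $\alpha_0$ is the projection onto $\Coker\delta$, the map $\beta_0$ is the
projection onto $\Ker(\delta|_{H_1})$, and the one-form of $H(\cC)$ is
$\widehat PB\widehat P$ by Theorem \ref{BLfacts}(1). This is again an exact sequence
of flat bundles. So, uniformly for small $\theta$, the bracket in \eqref{torsion} is
$O(\sqrt t)$ near zero and, by \eqref{large}, $O(t^{-1/2})$ near infinity. Dominated
convergence gives $T_f(\cH'_\theta)\to T_f(\cH'_0)$.

\emph{Step 3: identification of the limit.}
Apply Proposition \ref{jump} once more, now with $s=0$, to the graded bundle
underlying $\cH'_0$ with the differentials $\delta+\theta(\alpha_0+\beta_0)$.

For $\theta>0$ this complex is exact, and its torsion form is $\approx T_f(\cH'_0)$ by
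Lemma \ref{rules}(2). For $\theta=0$ it is the direct sum of $H(\cC)$, with zero
differential, and of the summands $H_1^k\to H_2^{k+1}$ of $\cC$, each shifted by the
even number $2k+2$. Its torsion form is then $T_f(\cC)$ by Lemma \ref{rules}(1).

On the cohomology of the complex at $\theta=0$, the map $\alpha_0+\beta_0$ induces the
direct sum of the identity maps of $\Coker\delta$ and of $\Ker(\delta|_{H_1})$. This
complex is exact, so the hypothesis of Proposition \ref{jump} holds. Its torsion form
$\widehat T(\theta)$ is $\approx0$ by Lemma \ref{rules}. We conclude that
$T_f(\cH'_0)\approx T_f(\cC)$.

The three steps give $\Theta_s(\theta)\approx T_f(\cH_\theta)$. This proves Proposition
\ref{limit}, and with it Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BG} J.-M. Bismut and S. Goette, \emph{Families torsion and Morse functions},
Ast\'erisque \textbf{275} (2001).

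\bibitem{BLe} J.-M. Bismut and G. Lebeau, \emph{Complex immersions and Quillen
metrics}, Publ. Math. IH\'ES \textbf{74} (1991).

\bibitem{BL} J.-M. Bismut and J. Lott, \emph{Flat vector bundles, direct images and
higher real analytic torsion}, J. Amer. Math. Soc. \textbf{8} (1995), 291--363.

\bibitem{BM} J. Br\"uning and X. Ma, \emph{On the gluing formula for the analytic
torsion}, Math. Z. \textbf{273} (2013), 1085--1117.

\bibitem{Fa} M. Farber, \emph{Singularities of the analytic torsion}, J. Differential
Geom. \textbf{41} (1995), 528--572.

\bibitem{Ig} K. Igusa, \emph{Axioms for higher torsion invariants of smooth bundles},
J. Topol. \textbf{1} (2008), 159--186.

\bibitem{Le} M. Lesch, \emph{A gluing formula for the analytic torsion on singular
spaces}, Anal. PDE \textbf{6} (2013), 221--256.

\bibitem{Lu} W. L\"uck, \emph{Analytic and topological torsion for manifolds with
boundary and symmetry}, J. Differential Geom. \textbf{37} (1993), 263--322.

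\bibitem{Ma} X. Ma, \emph{Functoriality of real analytic torsion forms}, Israel J.
Math. \textbf{131} (2002), 1--50.

\bibitem{PZZ} M. Puchol, Y. Zhang and J. Zhu, \emph{Adiabatic limit, Witten
deformation and analytic torsion forms}, arXiv:2009.13925.

\bibitem{RS} D. B. Ray and I. M. Singer, \emph{$R$-torsion and the Laplacian on
Riemannian manifolds}, Adv. Math. \textbf{7} (1971), 145--210.

\bibitem{Vi} S. M. Vishik, \emph{Generalized Ray--Singer conjecture. I. A manifold
with a smooth boundary}, Comm. Math. Phys. \textbf{167} (1995), 1--102.

\bibitem{Y1} J. Yan, \emph{Witten deformation for non-Morse functions and the gluing
formula for analytic torsions}, arXiv:2301.01990.

\bibitem{Y2} J. Yan, \emph{A new proof of gluing formula for analytic torsion forms},
arXiv:2301.02591.

\bibitem{Z1} J. Zhu, \emph{On the gluing formula of real analytic torsion forms},
Int. Math. Res. Not. (2015); arXiv:1405.3025.

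\bibitem{Z2} J. Zhu, \emph{Gluing formula of real analytic torsion forms and adiabatic
limit}, arXiv:1405.5698.

\bibitem{Z3} J. Zhu, \emph{A comparison of the absolute and relative real analytic
torsion forms}, arXiv:2203.06572.

\end{thebibliography}

\end{document}
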